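# Schwarzschild-like black holes with several light spheres: Resonant absorption and the limits of the sinc approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At high frequency, the scalar absorption cross section of a black hole is usually described by the geometrical cross section $\pi b_c^2$ plus sinc oscillations of size $1/\omega$. We determine how far this description holds in the whole non-spinning Johannsen–Psaltis family, where any number of light spheres may occur and partial waves can tunnel resonantly. We prove that the cross section always tends to $\pi b_c^2$. If the light spheres are nondegenerate, the difference is $O(\omega^{-1+\delta})$ for every $\delta>0$, with no exceptional frequencies. This cannot be improved to $O(1/\omega)$. We also prove the resummed sinc formula under a condition on tunnelling exponents, which holds for every regular cubic deformation. One further term in the deformation can make the formula fail at its own order, at arbitrarily high frequencies.

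## I. Introduction

Parametrized metrics allow black hole (BH) observables to be studied without choosing a theory of gravity. Johannsen and Psaltis (JP) introduced one such family by deforming the Schwarzschild line element with a power series in $M/r$ [1].

Magalhães, Leite and Crispino [2] computed numerically the massless scalar absorption cross section for the cubic term of this series. At high frequency they found that it oscillates around the geometrical cross section, in agreement with the sinc approximation of Refs. [3, 4]. Corrections to that approximation were derived in Ref. [5]. More recently, Giataganas, Kehagias and Riotto [6] resummed all harmonics of the leading oscillation, in a formula that they expect to hold for any BH with a single potential barrier. These derivations are formal and use only one light sphere. See Ref. [7] for a review.

A general JP deformation has several light spheres, and the potential then has wells between its barriers. Wells produce resonant lines in greybody factors and absorption spectra, as seen numerically for hairy BHs [8, 9]. For partially reflecting compact objects, the height of such lines scales as $1/\omega$ [10], like the sinc term itself. At frequency $\omega$, the number of multipoles that could resonate is proportional to $\omega$. Hence even the geometrical limit is not automatic.

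We treat the entire JP series and obtain three results.

1. The geometrical limit always holds. For nondegenerate light spheres the remainder is $O(\omega^{-1+\delta})$ for every $\delta>0$ (Theorem 1).
2. The formula of Ref. [6] holds if the highest barrier is more opaque than all the others together. For two barriers this condition is also necessary, apart from one borderline case. It is violated by explicit metrics with a cubic and a quartic term (Theorem 2).
3. For generic deformations in an open set with three barriers, the remainder is not $O(1/\omega)$ (Theorem 3).

We use phase integrals and turning-point theory [11, 12], the composition of transfer matrices [13], and the determinant method of Bombieri and Pila [14]. Semiclassical transmission of a single mode across one or two barrier tops was treated rigorously in Ref. [15]. Lattice points have long been used to count eigenvalues of integrable systems [16]. The new step here is to control how many multipoles can tunnel at the same frequency.

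In Sec. II we present the spacetime, and in Sec. III its light rays. In Sec. IV we estimate the greybody factors. In Sec. V we prove the three theorems, and Sec. VI contains our final remarks. We set $G=c=\hbar=M=1$ and use the signature $(+---)$. From now on, $C$ and $c$ denote positive constants independent of the frequency and the multipole.

## II. Non-spinning Johannsen–Psaltis BH

The line element is

$$
ds^2=[1+h(r)]\left(f\,dt^2-\frac{dr^2}{f}\right)-r^2d\Omega_2^2,\qquad f=1-\frac2r,\qquad h=\sum_{k\ge3}\frac{\epsilon_k}{r^k}. \tag{1}
$$

We fix $u_0>1/2$ and assume that

$$
\|h\|\equiv\sum_k|\epsilon_k|u_0^k<\infty,\qquad 1+h>0\quad\text{for } r\ge2 .
$$

The metric is then regular on and outside the horizon $r=2$. The admissible $h$ form an open subset of a Banach space. Reference [2] considers $h=\epsilon/r^3$ with $\epsilon>-8$.

Let $x=\int dr/f$ be the tortoise coordinate. Primes on functions of position denote $d/dx$. We define

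$$
U=\frac{f(1+h)}{r^2},\qquad Q=\frac{f}{r}\frac{df}{dr}-\frac U4 .
$$

Both are analytic in $1/r$ on $[0,1/2]$, and they have the following properties.

**(P)** $U>0$ and $Q$ are real analytic in $x$. The function $U$ has finitely many critical points and tends to zero at both ends. The functions $U$, $U''$ and $Q$ are integrable. Outside a compact interval,
$$|Q|\le CU,\qquad |Q'|\le C|U'|,\qquad |U'|\ge cU^{3/2}.$$

Theorems 1 and 2 use only (P). They therefore apply to any metric $A(dt^2-dx^2)-r^2d\Omega_2^2$ for which $U=A/r^2$ and $Q=r''/r-U/4$ satisfy (P).

## III. Light-like trajectories

A light ray with impact parameter $b$ obeys

$$
(dx/dt)^2=q(x)\equiv1-b^2U(x).
$$

Light spheres are critical points of $U$. We call the BH *nondegenerate* if $U''\ne0$ at all of them. The values of $U^{-1/2}$ at these points are the *critical* impact parameters. Let $b_c$ be the smallest, $b_m$ the largest, and $\eta(b)$ the distance from $b$ to the nearest one. The geometrical cross section is $\pi b_c^2$.

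The components of $\{q<0\}$ are the *barriers*, and the bounded components of $\{q>0\}$ are the *wells*.

### A. Bound rays

A given well persists, with simple zeros of $q$ as endpoints, over a maximal interval $b_-<b<b_+$. There are finitely many such intervals. The radial action of the well and its derivative are

$$
F_0(b)=\int_{\rm well}\sqrt q\,dx,\qquad F_0'(b)=-\int_{\rm well}\frac{bU}{\sqrt q}\,dx .
$$

As $b\downarrow b_-$, an endpoint reaches a multiple zero of $q$. By Fatou's lemma $F_0'\to-\infty$, so $F_0$ is not linear.

For a nondegenerate BH, the well reaches a maximum of $U$ at $b_-$. At $b_+$ it either shrinks to a minimum or is split by a maximum. At an end $b_e$ involving a maximum,

$$
F_0'(b)=\kappa\ln|b-b_e|+\text{const}+o(1),\qquad\kappa>0. \tag{2}
$$

To see this, use a coordinate $y$ near the maximum in which $U=b_e^{-2}-y^2$. The value at $y=0$ of the smooth weight multiplying $q^{-1/2}$ gives the logarithm, and the rest converges. Maxima of equal height contribute with the same sign. We call such an end *logarithmic*.

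An algebraic function has a Puiseux expansion and cannot obey Eq. (2). Hence **$F_0$ is not algebraic** for any well of a nondegenerate BH.

### B. Tunnelling exponents and examples

Suppose the BH is nondegenerate and $U$ has a unique highest maximum $x_c$. Let $I_c$ be the interval between the two minima adjacent to $x_c$, extended to infinity on a side with no minimum. With $q_-=\max(-q,0)$, define

$$
S_c(b)=\int_{I_c}\sqrt{q_-}\,dx,\qquad S_o(b)=\int_{\mathbb R\setminus I_c}\sqrt{q_-}\,dx. \tag{3}
$$

*Cubic deformation.* For $h=\epsilon u^3$, with $u=1/r$, the light spheres solve

$$
\epsilon=\frac{6u-2}{u^3(5-12u)} .
$$

The derivative of the right side has the sign of $36u^2-26u+5$, which is positive. The right side increases from $-\infty$ to $+\infty$ on $(0,5/12)$, and from $-\infty$ to $-8$ on $(5/12,1/2)$. So for every $\epsilon>-8$ there is exactly one light sphere, and it is nondegenerate.

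*Cubic and quartic deformation.* Take

$$
\epsilon_3=-108\lambda,\qquad\epsilon_4=243\lambda,\qquad0<\lambda<1. \tag{4}
$$

With $y=3/r$ we have $h=\lambda(3y^4-4y^3)\ge-\lambda$, so $h$ is admissible. At $\lambda=1$,

$$
27U=y^2(1-y)^2(3-2y)(1+2y+3y^2).
$$

Here $d^2\ln U/dy^2<0$ on $(0,1)$ and on $(1,3/2)$, because the last factor contributes at most $2$ and the second at most $-2$. Each interval therefore contains one nondegenerate maximum, and $y=1$ is a nondegenerate minimum.

On $(0,1)$ we have $y^2(1-y)^2\le1/16$, and the other two factors have product below $8$. Thus $27U<1/2$ there, whereas $27U>0.6$ at $y=7/5$. The inner maximum is the higher one. This structure persists for $\lambda$ near $1$.

As $\lambda\uparrow1$, $b_m\to\infty$. The ratio $S_c(b_m)/b_m\le\int_{I_c}\sqrt U\,dx$ stays bounded, since $U$ decays exponentially toward the horizon. The ratio $S_o(b_m)/b_m$ diverges by Fatou's lemma, since $U\sim x^{-2}$ at infinity. On the other hand, $S_o=0<S_c$ just above $b_c$. Therefore, **for $\lambda$ close to $1$, $S_c(b_*)=S_o(b_*)$ at some $b_*\in(b_c,b_m)$.**

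## IV. Massless scalar field dynamics

We write the field as $\Psi=r^{-1}\psi\,Y_{lm}e^{-i\omega t}$ and set $\nu=l+1/2$ and $b=\nu/\omega$. The Klein–Gordon equation becomes

$$
\psi''+(\omega^2q-Q)\psi=0. \tag{5}
$$

The greybody factor is $\Gamma_l=|\mathcal T|^2$, for the solution that behaves as $e^{-i\omega x}+\mathcal Re^{i\omega x}$ at infinity and as $\mathcal Te^{-i\omega x}$ at the horizon.

Let $\mathcal M\in SL(2,\mathbb R)$ be the transfer matrix of $(\omega^{1/2}\psi,\omega^{-1/2}\psi')$ from $-\infty$ to $+\infty$, with the free rotations removed. In terms of its operator norm [13],

$$
\Gamma_l=\operatorname{sech}^2D,\qquad D=\ln\|\mathcal M\| .
$$

For any smooth $P(x)>0$, set $Y_1=P^{1/2}\psi$ and $Y_2=Y_1'/P$. Then

$$
Y_1'=PY_2,\qquad Y_2'=-(P+\mathcal E)Y_1,\qquad 
\mathcal E=\frac{\omega^2q-Q}{P}-P+P^{-1/2}(P^{-1/2})''. \tag{6}
$$

Thus $Y$ is rotated through the angle $\int P\,dx$, up to a matrix $1+O(\int|\mathcal E|dx)$ whenever the latter integral is bounded.

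### A. Small and large impact parameters

**Lemma 1.** For a nondegenerate BH and $b<b_c$,
$$1-\Gamma_l\le C(\omega b_c-\nu)^{-2},$$
with $C$ locally uniform in $h$. For any BH the same bound holds when $b_c-b$ is bounded below.

*Proof.* Take $P=\omega\sqrt q$. Then

$$
|\mathcal E|\le C\omega^{-1}\left(|Q|q^{-1/2}+|q''|q^{-3/2}+q'^2q^{-5/2}\right).
$$

Let $d(x)$ be the distance to the nearest critical point of $U$. On a compact interval, nondegeneracy gives $q\ge c(\eta+d^2)$ and $|q'|\le Cd$. The tails contribute $O(1/\omega)$ by (P). Hence $D\le\int|\mathcal E|dx\le C/(\omega\eta)$, and $1-\Gamma_l\le D^2$. If $b_c-b$ is bounded below, then so is $q$, and nondegeneracy is not needed. ∎

**Lemma 2.** There is $B>b_m$ such that $\Gamma_l\le Ce^{-c\nu}$ for $b\ge B$ and $\omega\ge1$.

*Proof.* Let $V=\nu^2U+Q$, and let $I$ be a compact interval as in (P) that contains all critical points. For $B$ large, $V-\omega^2\ge c\nu^2$ on $I$, and $V$ is monotone on each side of $I$.

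The quantity $|\psi'|^2+(\omega^2-V)|\psi|^2$ has derivative $-V'|\psi|^2$. Outside $I$ it is therefore bounded by its limits at $\pm\infty$, which are at most $4\omega^2$. So $|\psi'|\le2\omega$ where $V\le\omega^2$, and $|\psi|^2\le8$ where $V=\omega^2/2$.

Between the levels $V=\omega^2/2$ and $V=\omega^2$, (P) gives $|V'|\ge c\omega^3/\nu$. That stretch has length $O(\nu/\omega)$, so $|\psi|=O(\nu)$ at both turning points.

Between the turning points $|\psi|^2$ is convex, and on $I$ it obeys $(|\psi|^2)''\ge c\nu^2|\psi|^2$. Hence $\psi$ is exponentially small in $\nu$ in the middle of $I$, and so is $\psi'$ by Eq. (5). The flux $\omega\Gamma_l=|\mathrm{Im}\,\bar\psi\psi'|$ is then exponentially small too. ∎

### B. Chains of barriers

For $b_c<b\le B$, number the barriers $j=1,\dots,n$, and let $S_j=\int\sqrt{-q}\,dx$ over the $j$th one. Let $R(\theta)$ denote the clockwise rotation through $\theta$.

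**Lemma 3.** Let the BH be nondegenerate, fix an integer $K\ge0$, and let $\omega\eta$ be sufficiently large. Then

$$
\|\mathcal M\|=\Big[1+O\Big(\frac1{\omega\eta}\Big)\Big]\,\big\|\Delta_nR(\theta_{n-1})\Delta_{n-1}\cdots R(\theta_1)\Delta_1\big\|, \tag{7}
$$

where $\Delta_j=\mathrm{diag}(e^{D_j},e^{-D_j})$ and

$$
D_j=\omega S_j+\ln2+O(1/\omega\eta),\qquad S_j\ge c\eta, \tag{8}
$$

$$
\theta_j=\Phi_j+O\big((\omega\eta)^{-2K-1}\big)\pmod\pi,\qquad \Phi_j=\sum_{k=0}^K\omega^{1-2k}F_k(b). \tag{9}
$$

Here $F_0$ is the action of the $j$th well. The $F_k$ of that well are holomorphic near $(b_-,b_+)$, and also near $b_+$ if the well shrinks to a point there. On a complex disc of radius $c\eta$ around $b$,

$$
F_0''=O(1/\eta),\qquad F_k=O(\eta^{1-2k})\quad(k\ge1). \tag{10}
$$

If $\eta$ is bounded below, Eqs. (7)–(9) hold without nondegeneracy. They are then locally uniform in $h$, and $D_j$ and $\theta_j$ depend continuously on $\omega$, $b$ and $h$.

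*Proof.* **Step 1: scales.** Fix a compact interval $X$ outside which $q\ge1/2$ for all $b\le B$. Nondegeneracy gives $|q|+q'^2\ge c(\eta+d^2)$ on $X$.

At a turning point $a$, put $s=|q'(a)|\ge c\sqrt\eta$ and $y=\pm(x-a)/s$, with $y>0$ on the allowed side. Equation (5) becomes

$$
\psi_{yy}+(\Omega^2\tilde q-s^2Q)\psi=0,\qquad\Omega=\omega s^2\ge c\,\omega\eta,\qquad\tilde q=y+O(y^2).
$$

On a fixed complex disc $|y|\le3\rho$, the function $\tilde q$ is holomorphic, uniformly bounded, and has no other zero. The part $-\rho\le y\le0$ of the barrier already gives $S_j\ge c\eta$.

Outside the intervals $|y|<\rho$ we have $|q|\ge cq'^2$. Otherwise Newton's iteration would produce a turning point within distance $2|q/q'|$, whose interval would contain $x$. Hence $|q|\ge c(\eta+d^2)$ there. Moreover, $|q|$ varies by a bounded factor on complex discs of radius $c|q|^{1/2}$.

**Step 2: away from turning points.** The equation $\mathcal E=0$ has a unique formal solution $\sum_k\omega^{1-2k}p_k$ with $p_0=\sqrt q$. Each $p_k$ is $\sqrt q$ times a function that is holomorphic where $q\ne0$. By induction, Cauchy's estimates give $p_k=O(|q|^{1/2-2k})$. In the wells we take $P$ to be this series truncated at $k=K$. Then

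$$
\int|\mathcal E|\,dx\le C\omega^{-2K-1}\int(\eta+d^2)^{-2K-3/2}dx\le C(\omega\eta)^{-2K-1}.
$$

In the two unbounded allowed regions we take $K=0$. Inside the barriers, the same integral with $K=0$ bounds the relative error of the Liouville–Green exponentials by $O(1/\omega\eta)$ (Ref. [12], Chap. 6).

**Step 3: at a turning point.** We use the Langer–Cherry transformation. Choose $\zeta=\sum_{k=0}^{K+1}\Omega^{-2k}\zeta_k(y)$ such that

$$
\Omega^2\zeta\zeta_y^2+\tfrac12\{\zeta;y\}=\Omega^2\tilde q-s^2Q+O(\Omega^{-2K-2}),
$$

where the braces denote the Schwarzian derivative. The first term is $\zeta_0=(\frac32\int_0^y\sqrt{\tilde q}\,dy)^{2/3}$. Each later one solves $2\zeta_0\,d\zeta_k/d\zeta_0+\zeta_k=g_k$, with $g_k$ known and holomorphic. This equation has a holomorphic power-series solution.

The functions $\zeta_y^{-1/2}\mathrm{Ai}(-\Omega^{2/3}\zeta)$ and $\zeta_y^{-1/2}\mathrm{Bi}(-\Omega^{2/3}\zeta)$ then solve the equation up to a potential of size $O(\Omega^{-2K-2})$. Volterra iteration in the direction of growth corrects them to exact solutions, with errors $O(\Omega^{-2K-3})$ relative to the Airy envelopes (Ref. [12], Chap. 11).

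Normalize both solutions to unit amplitude on the allowed side. There the Ai solution is

$$
P^{-1/2}\left[\cos\left(\Big|\int_a^xP\,dx\Big|-\frac\pi4\right)+O(\Omega^{-2K-1})\right], \tag{11}
$$

with the corresponding formula for $Y_2$. The integral means one half of the integral from $x$ around $a$ and back.

Indeed, apart from $-\pi/4$, the asymptotic phase of the Airy function is a series of odd powers of $\zeta^{1/2}$. It changes sign around $a$, so it equals the half-loop integral of its derivative. That derivative solves $\mathcal E=0$ formally, so it is the series of Step 2.

The Bi solution has its phase shifted by $\pi/2$. At $y=-\rho$ the two solutions are

$$
\tfrac12(\omega^2|q|)^{-1/4}e^{-\omega\xi}\quad\text{and}\quad(\omega^2|q|)^{-1/4}e^{\omega\xi},\qquad\xi=\Big|\int_a^x\sqrt{-q}\,dx\Big|,
$$

with relative error $O(1/\Omega)$.

**Step 4: across a barrier.** Start with the Bi solution at one end of the barrier. It grows all the way across, so its relative error stays $O(1/\omega\eta)$. At the other end it equals $2e^{\omega S_j}[1+O(1/\omega\eta)]$ times the Ai solution, plus some Bi admixture. On the allowed side that admixture has relative size $O(e^{-c\omega\eta})$. The same holds with the two ends exchanged.

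The transfer matrix of $Y$ across the barrier therefore has singular values $e^{\pm D_j}$, with $D_j$ given by Eq. (8). Up to $O(e^{-c\omega\eta})$, its contracted input direction is the Ai solution on the left, and its expanded output direction is the Ai solution on the right.

Now multiply the singular value decompositions. By Eq. (11), the angle between the expanded output of one barrier and the expanded input of the next is $\frac12\oint P\,dx$ modulo $\pi$, with the error stated in Eq. (9). The two unbounded regions give the prefactor in Eq. (7).

Finally, $F_k=\frac12\oint p_k\,dx$, where the contour consists of the two circles $|y|=\rho$ and the segment joining them. On it $|q|\ge c(\eta+d^2)$, and this remains true if $b$ is moved by a complex amount at most $c\eta$. This proves Eq. (10). Holomorphy follows by keeping the contour fixed. For a shrinking well we use a small circle around the minimum.

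If $\eta$ is bounded below, then $|q|+q'^2\ge c$ for any BH, and all the steps apply with fixed scales. ∎

We need two consequences of Eq. (7). For two barriers, the trace of the product times its transpose gives

$$
\frac{1+O(1/\omega\eta)}{\Gamma_l}=\cosh^2(D_1+D_2)\cos^2\theta_1+\cosh^2(D_1-D_2)\sin^2\theta_1. \tag{12}
$$

For any number of barriers, the upper left entry of the product is

$$
e^{\sum_jD_j}\Big[\prod_j\cos\theta_j+O(e^{-2D_{\min}})\Big].
$$

If every $|\cos\theta_j|\ge e^{-D_{\min}/n}$, this entry has modulus at least $ce^{D_{\min}}$. So each mode satisfies the alternative

$$
\Gamma_l\le Ce^{-c\omega\eta}\qquad\text{or}\qquad|\cos\Phi_j|\le C(\omega\eta)^{-2K-1}\ \text{ for some well } j. \tag{13}
$$

We call a mode *resonant* in the second case.

## V. Absorption

The total absorption cross section is

$$
\sigma(\omega)=\frac{\pi}{\omega^2}\sum_{l=0}^\infty2\nu\,\Gamma_l .
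$$

For a nondegenerate BH, Lemma 1 gives $\sum_{\nu<\omega b_c}2\nu\Gamma_l=\omega^2b_c^2+O(\omega)$. With Lemma 2, this yields

$$
\sigma=\pi b_c^2+O(1/\omega)+\frac\pi{\omega^2}\sum_{b_c\le\nu/\omega\le B}2\nu\,\Gamma_l. \tag{14}
$$

Each fully transmitted mode in the last sum adds $2\pi b/\omega$.

### A. Geometrical limit

**Theorem 1.** For every admissible $h$, $\sigma(\omega)\to\pi b_c^2$ as $\omega\to\infty$. If the BH is nondegenerate, then for every $\delta>0$

$$
\sigma(\omega)=\pi b_c^2+O(\omega^{-1+\delta}). \tag{15}
$$

By Eq. (13), a resonant mode is an integer point very close to a curve. We count such points with the following version of the Bombieri–Pila argument [14].

**Lemma 4.** Let $\mathcal G$ be a compact set of holomorphic functions on $|t|<3$, none of them algebraic, and let $0<\delta<1$. There are constants $A$ and $C$, and a neighborhood of $\mathcal G$, with the following property. For $G$ in that neighborhood, $N$ large, and any real $t_0$ and $z_0$, at most $CN^\delta$ integers $l$ satisfy

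$$
|l-t_0|\le N,\qquad\operatorname{dist}\Big(z_0+NG\Big(\frac{l-t_0}N\Big),\mathbb Z\Big)\le N^{-A}.
$$

*Proof.* Choose an integer $J$ with $2/(J+1)<\delta$, and put $E=J^2$. For each such $l$, let $m$ be the nearby integer, and set $t=(l-t_0)/N$ and $z=(m-z_0)/N$. Then $|z-G(t)|\le N^{-A-1}$.

Divide $[-1,1]$ into $O(N^\delta)$ intervals of length at most $N^{-\delta}$. Take $E$ points $(t_k,z_k)$ with $t_k$ in one interval, and form

$$
W=\det\big(t_k^iz_k^j\big),\qquad0\le i,j<J .
$$

Translations act on these monomials with determinant one. Hence $N^{J^2(J-1)}W$ is an integer.

Replacing $z_k$ by $G(t_k)$ changes $W$ by $O(N^{-A-1})$. The new determinant is a bounded, antisymmetric holomorphic function of the $t_k$. It is divisible by $\prod_{k<k'}(t_k-t_{k'})$, so it is $O(N^{-\delta E(E-1)/2})$.

Our choice of $J$ gives $\delta E(E-1)/2>J^2(J-1)$. If $A\ge J^3$, the integer therefore vanishes for large $N$. Thus all the points over one interval lie on a curve $\Pi(t,z)=0$, where $\Pi\neq0$ has degree less than $J$ in each variable. Normalize its largest coefficient to have modulus one.

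As $\Pi$ varies and $G$ ranges over $\mathcal G$, the functions $g(t)=\Pi(t,G(t))$ form a compact family that does not contain zero. So, for $G$ near $\mathcal G$,

$$
\max_{|t|\le1/2}|g|\ge c,\qquad\max_{|t|\le5/2}|g|\le C .
$$

By Jensen's formula, $g$ has at most $\mu$ zeros $\tau_i$ in $|t|\le2$, with $\mu$ independent of $A$. Dividing them out and applying Harnack's inequality gives $|g(t)|\ge c\prod_i|t-\tau_i|$ on $[-1,1]$.

At our points $|g|=O(N^{-A-1})$. If also $A\ge\mu$, each of them lies within $O(1/N)$ of a zero. They are at least $1/N$ apart, so each interval contains $O(1)$ of them. ∎

*Proof of Theorem 1.* Let the BH be nondegenerate, and take $0<\delta<1$. There are $O(\omega^\delta)$ modes with $\omega\eta<\omega^\delta$, and they contribute $O(\omega^{\delta-1})$ to Eq. (14). Among the remaining modes, the nonresonant ones are negligible by Eq. (13). It remains to count the resonant modes of one well.

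Cover the relevant part of $(b_-,b_+)$ by $O(\ln\omega)$ intervals $|b-b_1|\le w$. We take $w$ to be a small fixed fraction $\gamma$ of the distance from $b_1$ to the nearest logarithmic end. Then $N=\omega w$ lies between $c\omega^\delta$ and $\omega$.

Set $t=(b-b_1)/w=(l-t_0)/N$, with $t_0=\omega b_1-1/2$. Write $F_0'(b_1)/\pi=n_0+\alpha$, with $n_0\in\mathbb Z$ and $0\le\alpha<1$. Equations (9) and (10) give

$$
\frac{\Phi_j}\pi-\frac12=z_0+n_0l+N\big[G_0(t)+O(N^{-2})\big],
$$

uniformly on $|t|<3$, where $z_0$ is independent of $l$ and

$$
G_0(t)=\alpha t+\frac{F_0(b_1+wt)-F_0(b_1)-wtF_0'(b_1)}{\pi w}.
$$

By Eq. (10), the functions $G_0$ are uniformly bounded. Let $\mathcal G$ be their closure, which is compact and does not depend on $K$.

A limit in which $b_1$ stays away from the logarithmic ends is a rescaled piece of $F_0$ plus a linear function. It is not algebraic, by Sec. III A. If $b_1$ tends to a logarithmic end, Eq. (2) shows that the limit satisfies

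$$
\frac{dG_0}{dt}=\alpha+\frac\kappa\pi\ln(1\pm\gamma t).
$$

This is not algebraic either. Lemma 4 therefore applies and supplies an exponent $A$.

Now choose $K$ with $(2K+1)\delta>A+1$. For large $\omega$, every resonant mode satisfies the hypothesis of Lemma 4. There are thus $O(\omega^\delta\ln\omega)$ resonant modes in total. Since $\delta$ is arbitrary, Eq. (15) follows.

For a degenerate BH, fix $\eta_0>0$ and take $K=0$. Discard the values of $b$ with $\eta<\eta_0$. Since $F_0$ is analytic and not linear, $F_0''$ has finitely many zeros in the remaining range. Discard neighborhoods of them of total length $\eta_0$. The discarded modes contribute $O(\eta_0)+o(1)$ to $\sigma$.

On each remaining interval, van der Corput's second-derivative estimate gives

$$
\sum_le^{2ik\omega F_0(\nu/\omega)}=O(\omega^{1/2})
$$

for each fixed integer $k\neq0$. By Weyl's criterion the phases are equidistributed modulo $\pi$, so only $o(\omega)$ modes are resonant. Together with Lemmas 1 and 2, this gives $\limsup|\sigma-\pi b_c^2|\le C\eta_0$. Let $\eta_0\to0$. ∎

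### B. Sinc approximation

Assume that the BH is nondegenerate, with a unique highest maximum $x_c$. Define

$$
\Lambda_c^2=-\frac{U''(x_c)}{2U(x_c)},\qquad\beta=\Lambda_cb_c .
$$

The resummed sinc formula of Ref. [6] is

$$
\sigma^{hf}=\pi b_c^2\left[1+4\sum_{k\ge1}(-1)^k\frac{\pi k\beta}{\sinh\pi k\beta}\,\operatorname{sinc}(2\pi kb_c\omega)\right]. \tag{16}
$$

Keeping $k=1$ and replacing $\sinh\pi\beta$ by $e^{\pi\beta}/2$ gives the approximation used in Ref. [2].

**Theorem 2.**

(a) If $S_c(b)>S_o(b)$ for all $b\in(b_c,b_m]$, then $\sigma=\sigma^{hf}+o(1/\omega)$. This holds in particular for $h=\epsilon/r^3$, for every $\epsilon>-8$.

(b) Suppose that $U$ has exactly two maxima, and that $S_c(b_*)=S_o(b_*)$ for some $b_*\in(b_c,b_m)$. Then for every large $l$ there is a frequency $\omega_l=(l+1/2)/b_*+O(1)$ at which

$$
\sigma-\sigma^{hf}\ge\frac{2\pi b_*}{\omega_l}\left[\operatorname{sech}^2\frac{\pi b_*(S_c'-S_o')}{2\tau}-o(1)\right]. \tag{17}
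$$

Here $\tau=\int_{\rm well}dx/\sqrt q$, and $\tau$ and the $b$-derivatives $S_c'$, $S_o'$ are evaluated at $b_*$. This applies to the metrics (4) with $\lambda$ close to $1$.

*Proof.* **Modes with $b\le b_c+\eta_0$.** Fix a small $\eta_0$, and put $z=\nu-\omega b_c$ and $y=\sqrt\omega\,(x-x_c)$. For bounded $z$, Eq. (5) converges locally uniformly to

$$
\psi_{yy}+(\Lambda_c^2y^2-2z/b_c)\psi=0 .
$$

With $P=\omega\sqrt q$, the region $|y|\ge L$ contributes $O(L^{-2})+O(1/\omega)$ to $\int|\mathcal E|dx$. For the limiting equation it contributes $O(L^{-2})$. Letting $\omega\to\infty$ and then $L\to\infty$, we obtain the transmission probability of the parabolic barrier,

$$
\Gamma_l=\varphi(z)+o(1),\qquad\varphi(z)=\frac1{1+e^{2\pi z/\beta}} .
$$

For large negative $z$, Lemma 1 gives $|\Gamma_l-\varphi|\le C/z^2$. For large positive $z$ there is only one barrier, and Lemma 3 gives $\Gamma_l\le Ce^{-cz}$. These bounds are summable, so

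$$
\sum_{b\le b_c+\eta_0}2\nu\Gamma_l=\sum_{l\ge0}2\nu\,\varphi(\nu-\omega b_c)+o(\omega).
$$

Apply Poisson summation, integrate by parts, and use $-\int\varphi'(z)e^{2\pi ikz}dz=\pi k\beta/\sinh\pi k\beta$. The sum on the right becomes

$$
\omega^2b_c^2+2\omega b_c\beta\sum_{k\ge1}(-1)^k\frac{\sin(2\pi kb_c\omega)}{\sinh\pi k\beta}+O(1).
$$

These modes therefore contribute $\sigma^{hf}+o(1/\omega)$ in both cases. All other modes contribute nonnegatively.

**Part (a).** For $b\ge b_m+\eta_0$ there is a single barrier, and Lemmas 2 and 3 make the contribution exponentially small. The range $b_c+\eta_0\le b\le b_m+\eta_0$ may contain critical values, so there we use a cruder estimate.

In Eq. (6), take $P=\omega(q^2+\alpha^2)^{1/4}$ with a small constant $\alpha>0$. On $X$ this gives

$$
\big|(\ln|Y|)'\big|\le\omega\big(\sqrt{q_-}+\sqrt\alpha\big)+C_\alpha .
$$

The complement of $X$ contributes $O(1)$ to the change of $\ln|Y|$. So the transfer matrix over any interval has logarithmic norm at most $\omega\int\sqrt{q_-}\,dx+o(\omega)$, uniformly in $b$.

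Within $I_c$, the set $\{q\le-\alpha\}$ is a single interval. The Liouville–Green solutions give logarithmic growth $\omega\int\sqrt{q_-}\,dx-O_\alpha(1)$ across it. The rest of $I_c$ can reduce this by at most $C\omega\sqrt\alpha+O_\alpha(1)$.

For matrices in $SL(2,\mathbb R)$ we have $\|M_1M_2M_3\|\ge\|M_2\|/(\|M_1\|\,\|M_3\|)$. Hence

$$
D\ge\omega(S_c-S_o)-o(\omega).
$$

For $\eta_0$ small, continuity gives $S_c-S_o\ge c$ throughout this range. These modes are thus exponentially suppressed.

**Part (b).** Since $S_o(b_*)>0$ and $b_*<b_m$, the value $b_*$ is not critical, and it has two barriers. Fix $l$ and vary $\omega$ near $\nu/b_*$.

The angle $\theta_1=\omega F_0(\nu/\omega)+O(1/\omega)$ is continuous. The derivative of its leading term is $F_0-bF_0'=\tau+o(1)$. Hence $\cos\theta_1=0$ at some $\omega_l$ with

$$
|\omega_l-\nu/b_*|\le\frac{\pi}{2\tau}+o(1).
$$

At that frequency, Eq. (8) gives

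$$
|D_1-D_2|=|S_c'-S_o'|\,|\nu-\omega_lb_*|+o(1)\le\frac{\pi b_*|S_c'-S_o'|}{2\tau}+o(1).
$$

By Eq. (12), $\Gamma_l=\operatorname{sech}^2(D_1-D_2)+o(1)$. This single mode gives the excess in Eq. (17). ∎

For two maxima of different heights, the only case left open is that in which $S_c-S_o$ first vanishes exactly at $b_m$. The lines in part (b) require $\cos\theta_1$ to be exponentially small, so a numerical scan in frequency can easily miss them.

### C. Optimality of the remainder

Let $\mathcal O$ be the set of nondegenerate $h$ for which some noncritical $b$ has exactly three barriers, with

$$
|S_1-S_2|<S_3<S_1+S_2. \tag{18}
$$

This set is open. To see that it is not empty, take a smooth $h$ that vanishes near both ends. Choose it so that $U$ has nondegenerate critical points and consists, above some level, of three translates of one bump. Then approximate $r^3h$ by a polynomial in $1/r$, in the $C^2$ norm on $[0,1/2]$.

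**Theorem 3.** For all $h$ in a dense $G_\delta$ subset of $\mathcal O$,

$$
\limsup_{\omega\to\infty}\ \omega\,[\sigma(\omega)-\pi b_c^2]=+\infty .
$$

*Proof.* **Transparent angles.** Near the given $b$, and for large $\omega$, the $D_j$ obey Eq. (18) with a margin proportional to $\omega$. By the identity behind Eq. (12), there is a unique $\theta_1^*\in(0,\pi/2)$ with

$$
\|\Delta_2R(\theta_1^*)\Delta_1\|=e^{D_3}.
$$

Choose $\theta_2^*$ to turn the expanded output direction of this product into the contracted direction of $\Delta_3$. The full product in Eq. (7) is then a rotation, so $\Gamma_l=1-o(1)$.

Both angles depend continuously on the $D_j$, and both equal $\pi/2+o(1)$. Indeed, $\cos\theta_1^*\sim e^{D_3-D_1-D_2}$, and the upper left entry of $\Delta_2R(\theta_1^*)\Delta_1$ dominates the others.

**Tuning $N$ modes at once.** Fix $h\in\mathcal O$, an integer $N$, and distinct values $b_1,\dots,b_N$ near $b$. Let $q_i=1-b_i^2U$. The variation of the action of well $j$ at $b_i$, under a variation $g$ of $h$, is

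$$
L_{ij}(g)=-\frac{b_i^2}2\int_{{\rm well}\ j}\frac{f\,g}{r^2\sqrt{q_i}}\,dx,\qquad j=1,2 .
$$

The $2N$ weights are linearly independent, because each is singular at its own turning points. By the Weierstrass theorem, there are polynomials $g_1,\dots,g_{2N}$ in $1/r$, each of order $r^{-3}$, for which the matrix $\mathsf L=(L_{ij}(g_a))$ is invertible.

For large $\omega$, choose $l_i$ with $(l_i+1/2)/\omega=b_i+O(1/\omega)$, and put

$$
h_t=h+\omega^{-1}\sum_at_ag_a .
$$

By Lemma 3, the $2N$ angles of these modes are

$$
\theta(t)=\theta^0+\mathsf Lt+o(1)\pmod\pi,
$$

uniformly for bounded $t$. Here $\theta^0\in[0,\pi)^{2N}$ depends on $\omega$ but not on $t$.

The conditions $\theta(t)=\theta^*(t)$ hold if

$$
t=\mathsf L^{-1}\big[(\pi/2,\dots,\pi/2)-\theta^0+o(1)\big].
$$

The right side is continuous in $t$, and maps a fixed large ball into itself. Brouwer's theorem gives a solution.

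For that $h_t$, all $N$ modes have $\Gamma_{l_i}=1-o(1)$. Adding them to the modes with $b<b_c$ gives

$$
\omega\,[\sigma-\pi b_c^2]\ge2\pi Nb_c-C-o(1).
$$

The constant $C$ comes from Lemma 1 and is independent of $N$. Also $h_t\to h$ as $\omega\to\infty$.

**Genericity.** Let $\mathcal O_m$ be the set of $h\in\mathcal O$ such that $\omega(\sigma-\pi b_c^2)>m$ for some $\omega>m$. We have just shown that it is dense in $\mathcal O$. It is open, because $b_c$ is continuous in $h$ and $\sigma$ is a sum of nonnegative continuous functions of $h$. By Baire's theorem, $\bigcap_m\mathcal O_m$ is dense in $\mathcal O$. ∎

## VI. Final remarks

We have determined the high-frequency behavior of scalar absorption for the full non-spinning JP family. Resonant tunnelling never destroys the geometrical limit. For nondegenerate light spheres, the reason is that the action of bound light rays is transcendental, so only $O(\omega^\delta)$ multipoles can resonate together. Their number can nevertheless be unbounded, and $\delta$ cannot be set to zero in Eq. (15).

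The sinc oscillations are less universal. For the cubic deformation, Theorem 2 proves the high-frequency behavior found numerically in Ref. [2], for every $\epsilon>-8$ and with the amplitudes of Ref. [6]. Once the quartic term is allowed, there are regular BHs whose spectrum contains additional lines of the same order at arbitrarily high frequencies. These lines are governed by the impact parameter $b_*$ at which two barriers are equally opaque, rather than by $b_c$.

Theorem 1 also shows that if $h_1<h_2$ outside the horizon, the first BH absorbs more than the second at all sufficiently high frequencies. Our estimates are asymptotic, and we have not proved the monotonicity in $\epsilon$ observed in Ref. [2] at intermediate frequencies. It also remains open whether $\omega^\delta$ in Eq. (15) can be replaced by a power of $\ln\omega$.
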